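\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Nonlocal equations with gradient constraints]{A Short Proof of
Regularity for Nonlocal Equations with Gradient Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Safdari's theorem on the existence and
$C^{1,\alpha}$ regularity of solutions to nonlocal fully nonlinear equations
with a convex gradient constraint. The solution is the largest subsolution
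below a single obstacle, and this obstacle is semiconcave however rough the
constraint is. No smoothing or penalization is needed. The theorem was stated
for operators of order $2s$ with $0<s_0<s<1$. We prove its existence and
Lipschitz parts in this whole range, and its $C^{1,\alpha}$ part for
$s_0>\frac12$. For every $s_0\le\frac12$ we show that the $C^{1,\alpha}$ part
is false.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{eq:main}
\begin{cases}
\max\{-Iu,\;H(Du)\}=0 & \text{in }U,\\
u=\varphi & \text{in }\R^n-U,
\end{cases}
\end{equation}
where $H$ is convex and $I$ is a fully nonlinear elliptic operator of order
$2s$, modeled on $-(-\Delta)^s$. The main theorem of Safdari \cite{S1} provides
a solution in $C^{1,\alpha}_{\mathrm{loc}}(U)\cap C^{0,1}(\overline U)$, with
no smoothness or strict convexity required of $H$. We prove this theorem by a
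direct argument, and find the range of $s$ in which it holds.

For local operators the theory goes back to Evans \cite{E}. Fully nonlinear
equations were treated by Hynd and Mawi \cite{HM} for strictly convex
constraints, and by Safdari \cite{S4} for general convex constraints. The link
between gradient constraints and obstacle problems comes from the calculus of
variations; see Brezis and Sibony \cite{BS}, and Treu and Vornicescu \cite{TV}.
On the nonlocal side, the viscosity theory and the H\"older estimate are due to
Caffarelli and Silvestre \cite{CS}. Kriventsov \cite{K} proved $C^{1,\alpha}$
estimates for rough kernels.

The only earlier proof we know for \eqref{eq:main} is that of \cite{S1}. It
replaces the constraint by a sequence of smooth ones, and solves a double
obstacle problem for each of them through the penalization scheme of \cite{S2}.
Uniform bounds come from barriers, whose Hessians are controlled by an explicit
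formula and a monotonicity property from \cite{S3}, together with a compactness
argument. Kriventsov's estimate then allows passage to the limit. We use none
of these steps. The only regularity theorem we quote is the H\"older estimate
of \cite{CS}.

We now describe the setting. Write $\delta u(x,h):=u(x+h)+u(x-h)-2u(x)$. For
$0<\lambda\le\Lambda$ and $0<s<1$, the extremal operators of the class
$\mathcal L_0$ are
\[
M^+u(x):=(1-s)\int_{\R^n}
\frac{\Lambda\,\delta u(x,h)^+-\lambda\,\delta u(x,h)^-}{|h|^{n+2s}}\,dh,
\qquad M^-u:=-M^+(-u).
\]
Following \cite{CS}, we call $I$ \emph{uniformly elliptic} with respect to
$\mathcal L_0$ if $Iu(x)$ is defined for all bounded $u$ that are $C^{1,1}$ at
$x$, if $Iu$ is continuous on open sets where $u$ is $C^2$, and if
\begin{equation}\label{eq:ell}
M^-(u-w)(x)\le Iu(x)-Iw(x)\le M^+(u-w)(x).
\end{equation}

Let $K\subset\R^n$ be compact and convex, with $0$ in its interior. Its gauge
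and the gauge of its polar are
\[
\gamma(z):=\inf\{t>0:z\in tK\},\qquad
\gamma^\circ(p):=\max_{z\ne0}\frac{\langle p,z\rangle}{\gamma(z)}.
\]
The function $\gamma$ is subadditive and positively homogeneous, and
$c_K|z|\le\gamma(z)\le C_K|z|$ for some $c_K,C_K>0$. We call $w$
\emph{$\gamma$-Lipschitz} if $w(x)-w(y)\le\gamma(x-y)$ for all $x,y\in\R^n$.
The obstacles $\rho,-\bar\rho$ equal $\varphi$ outside $U$, and for $x\in U$
they are
\[
\rho(x):=\min_{y\in\partial U}[\varphi(y)+\gamma(x-y)],\qquad
-\bar\rho(x):=\max_{y\in\partial U}[\varphi(y)-\gamma(y-x)].
\]
The Euclidean distance to $\partial U$ is denoted by $d$.

\begin{assumption}\label{as}
The data satisfy the following conditions.
\begin{enumerate}
\item[(a)] $I$ is translation invariant and uniformly elliptic with respect to
$\mathcal L_0$, $I(0)=0$, and $0<s_0<s<1$.
\item[(b)] $U\subset\R^n$ is bounded and open, $H=\gamma^\circ-1$, and
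$\varphi$ is bounded and $\gamma$-Lipschitz.
\item[(c)] Some continuous $v$ with $-\bar\rho\le v\le\rho$ satisfies $Iv\ge0$
in $U$ in the viscosity sense.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:main}
Under Assumption \ref{as}, problem \eqref{eq:main} has a viscosity solution
$u\in C^{0,1}(\R^n)$. Suppose also that $\partial U$ is $C^2$, that $\varphi$
is $C^2$ with $\gamma^\circ(D\varphi)<1$, and that $s_0>\frac12$. Then
$u\in C^{1,\alpha}_{\mathrm{loc}}(U)$, where $\alpha>0$ depends only on
$n,\lambda,\Lambda,s_0$. For open $V\subset\subset U$,
\begin{equation}\label{eq:est}
\|u\|_{C^{1,\alpha}(\overline V)}\le\|u\|_{L^\infty(\R^n)}+C_V,
\end{equation}
where $C_V$ depends only on $n,\lambda,\Lambda,s_0,d(V,\partial U)$ and
$K,U,\varphi$.
\end{thm}

\begin{rem*}
This is Theorem 1 of \cite{S1}, with the same uniformity as $s\uparrow1$, and
with two changes in the hypotheses. We do not need $\varphi$ to be convex near
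$\partial U$. We do need $s_0>\frac12$ for the $C^{1,\alpha}$ part, while
\cite{S1} allows any $s_0>0$. This restriction is unavoidable: \emph{as
printed, the theorem of \cite{S1} is false for every $s_0\le\frac12$}, and for
$s<\frac12$ there may be no $C^1$ solution at all (Proposition \ref{prop}). The
proof in \cite{S1} needs the same restriction, since it applies
\cite[Theorem 4.1]{K}, which assumes $2s_0>1$.
\end{rem*}

Theorem \ref{thm:main} is the sum of the next two statements. Let $\cS$ be the
set of continuous functions $w$ with $-\bar\rho\le w\le\rho$ in $\R^n$ and
$Iw\ge0$ in $U$. It contains $v$. Put
\[
u:=\sup_{w\in\cS}w.
\]

\begin{thm}\label{thm:ex}
Under Assumption \ref{as}, $u$ is $\gamma$-Lipschitz, and
\begin{equation}\label{eq:obs}
Iu\ge0\quad\text{in }U,\qquad Iu\le0\quad\text{in }\{u<\rho\}.
\end{equation}
Moreover, $u$ is a viscosity solution of \eqref{eq:main}.
\end{thm}

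\begin{thm}\label{thm:reg}
Under all the hypotheses of Theorem \ref{thm:main}, $u$ belongs to
$C^{1,\alpha}_{\mathrm{loc}}(U)$ and satisfies \eqref{eq:est}.
\end{thm}

Section \ref{sec:prelim} contains the proof of Theorem \ref{thm:ex}, which is
Perron's method in the form given by Ishii \cite{I}. The gradient bound comes
from translations, as in \cite{BS} and \cite[Lemma 1]{S1}. Here they take the
form of a sup-convolution with $\gamma$. The section ends with the key point:
$\rho$ is locally semiconcave for every $K$. This makes the smoothing of $K$ in
\cite{S1} unnecessary. It is a version, with a boundary cost, of the
semiconcavity of minimum time functions due to Cannarsa and Sinestrari
\cite{CaSi}, and we prove it directly.

Section \ref{sec:reg} proves Theorem \ref{thm:reg} by applying the H\"older
estimate to difference quotients, in the manner of \cite[Section 5.3]{CC}. From
\cite{S1} we keep the obstacles, the exterior ball, and the way the equation
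and the bound on $Iu$ are checked at contact points. The counterexamples are in
Appendix \ref{app}; the proof of Theorem \ref{thm:main} does not use them.

\section{Assumptions and Preliminaries}\label{sec:prelim}

\begin{defn}
A \emph{test function} is a bounded $C^2$ function $\phi$ on $\R^n$. It
\emph{touches $w$ from above} at $x$ if $\phi\ge w$ in $\R^n$ and
$\phi(x)=w(x)$. Touching from below is defined symmetrically. Let $w$ be
bounded and continuous. We write $Iw\ge a$ (resp.\ $Iw\le a$) in an open set if
$I\phi(x)\ge a$ (resp.\ $\le a$) whenever $\phi$ touches $w$ from above (resp.\
below) at a point $x$ of that set. We call $w$ a \emph{viscosity solution} of
\eqref{eq:main} if $w=\varphi$ outside $U$, and
$\max\{-I\phi(x),H(D\phi(x))\}$ is $\le0$ (resp.\ $\ge0$) whenever $\phi$
touches $w$ from above (resp.\ below) at $x\in U$.
\end{defn}

By \eqref{eq:ell}, adding a constant to $\phi$ does not change $I\phi$, so this
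is the definition used in \cite{S1}. Also by \eqref{eq:ell},
$I\phi(x)\ge I\psi(x)$ if $\phi$ touches $\psi$ from above at $x$. The test
functions of \cite{CS} are $C^2$ near $x$ and equal to $w$ elsewhere. They give
the same notion: each is a bounded pointwise limit of test functions in our
sense that agree with it near $x$, so \eqref{eq:ell} and dominated convergence
apply.

We quote two results, for bounded continuous functions. The second is stated
after rescaling from the unit ball.
\begin{enumerate}
\item[(A)] \cite[Theorem 5.9]{CS} If $Iw_1\ge a_1$ and $Iw_2\le a_2$ in an open
set, then $M^+(w_1-w_2)\ge a_1-a_2$ there.
\item[(B)] \cite[Theorem 12.1]{CS} There are $\beta\in(0,1)$ and $C$, depending
only on $n,\lambda,\Lambda,s_0$, such that if $M^+w\ge-a$ and $M^-w\le a$ in
$B_r(x)$, with $a\ge0$, then
\[
|w(x')-w(x)|\le C\Big(\frac{|x'-x|}{r}\Big)^{\beta}
\big(\|w\|_{L^\infty(\R^n)}+ar^{2s}\big)\qquad\text{for }|x'-x|<\frac r2 .
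\]
\end{enumerate}

A segment from $x\in U$ to $y\notin U$ meets $\partial U$, and $\gamma$ is
additive along it. Since $\varphi$ is $\gamma$-Lipschitz, it follows that for
all $x\in\R^n$
\begin{equation}\label{eq:rho}
\rho(x)=\min_{y\notin U}[\varphi(y)+\gamma(x-y)],\qquad
-\bar\rho(x)=\max_{y\notin U}[\varphi(y)-\gamma(y-x)].
\end{equation}
In particular, both obstacles are bounded and $\gamma$-Lipschitz.

\begin{lem}\label{lem:conv}
If $w\in\cS$, then $w^\sharp(x):=\max_{y\in\R^n}[w(y)-\gamma(y-x)]$ is a
$\gamma$-Lipschitz element of $\cS$, and $w^\sharp\ge w$.
\end{lem}

\begin{proof}
The maximum exists because $w$ is bounded. Subadditivity shows that $w^\sharp$
is $\gamma$-Lipschitz. We have $w\le w^\sharp\le\rho$, since $w\le\rho$ and
$\rho$ is $\gamma$-Lipschitz.

Let $\phi$ touch $w^\sharp$ from above at $x\in U$. By \eqref{eq:rho}, points
$y\notin U$ contribute at most $-\bar\rho(x)\le w(x)$ to the maximum, which is
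therefore attained at some $y\in U$. Then $\phi(\cdot+x-y)+\gamma(y-x)$ touches
$w$ from above at $y$. Translation invariance gives $I\phi(x)\ge0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex}}]
By Lemma \ref{lem:conv}, $u$ is a supremum of $\gamma$-Lipschitz functions, so
it is $\gamma$-Lipschitz. Also $-\bar\rho\le u\le\rho$, so $u=\varphi$ outside
$U$. Fix $x\in U$, and let $\eta(y):=|y-x|^2/(1+|y-x|^2)$. By \eqref{eq:ell},
$I(\phi+\epsilon\eta)(x)\to I\phi(x)$ as $\epsilon\to0$ for every test function
$\phi$.

Suppose $\phi$ touches $u$ from above at $x$. Take $\epsilon>0$, and
$w_k\in\cS$ with $w_k(x)\to u(x)$. The function $w_k-\phi-\epsilon\eta$ is at
most $-\epsilon\eta$, and its value at $x$ tends to $0$. So for large $k$ it
has a global maximum at a point $x_k$, and $x_k\to x$. Thus
$I(\phi+\epsilon\eta)(x_k)\ge0$. Letting $k\to\infty$ and then $\epsilon\to0$
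gives $I\phi(x)\ge0$, and hence $u\in\cS$. Furthermore, for $t>0$ and
$z\in\R^n$,
\[
\phi(x)-\phi(x-tz)\le u(x)-u(x-tz)\le t\gamma(z),
\]
so $\gamma^\circ(D\phi(x))\le1$.

Suppose next that $\phi$ touches $u$ from below at $x$, and $u(x)<\rho(x)$. We
claim that $I\phi(x)\le0$. Otherwise, for small $\epsilon>0$, the function
$\psi:=\phi-\epsilon\eta$ satisfies $I\psi>0$ and $\psi<\rho$ on a closed ball
$B\subset U$ centered at $x$. For small $c>0$ we then have $\psi+c\le\rho$ in
$B$ and $\psi+c<u$ outside $B$. A test function touching
$w:=\max\{u,\psi+c\}$ from above either touches $u$, or touches $\psi+c$ at a
point of $B$. Hence $w\in\cS$, which is impossible because $w(x)>u(x)$. This
completes the proof of \eqref{eq:obs}.

Finally, suppose $\phi$ touches $u$ from below at $x$, and $u(x)=\rho(x)$.
Write $\rho(x)=\varphi(y)+\gamma(z)$, with $y\in\partial U$ and $z=x-y\ne0$.
For $0<t<1$,
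\[
\phi(x-tz)\le\rho(x-tz)\le\varphi(y)+(1-t)\gamma(z)=\phi(x)-t\gamma(z),
\]
so $\gamma^\circ(D\phi(x))\ge1$. The three cases together show that $u$ solves
\eqref{eq:main}.
\end{proof}

\subsection{Regularity of the obstacle}

The idea is to split a displacement of $x$ into two parts. One part is tangent
to $\partial U$, and moves the minimizing boundary point. The other is along
the minimizing ray, on which $\gamma$ is linear. So $\gamma$ is never
differentiated.

\begin{lem}\label{lem:semi}
Suppose Assumption \ref{as} holds, $\partial U$ is $C^2$, and $\varphi$ is
$C^2$ with $\gamma^\circ(D\varphi)<1$. There are $\kappa,C_0>0$, depending only
on $K,U,\varphi$, such that
\[
\delta\rho(x,h)\le C_0|h|^2\qquad\text{for }x\in U,\ |h|\le\kappa\,d(x).
\]
\end{lem}

\begin{proof}
Write $\rho(x)=\varphi(y)+\ell\gamma(e)$, where $y\in\partial U$,
$x=y+\ell e$, $|e|=1$, and $\ell\ge d(x)$. Let $\nu$ be the inward unit normal
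at $y$. For some $r>0$ depending only on $U$, the ball $B_r(y-r\nu)$ lies
outside $U$. Hence
\[
\operatorname{dist}(y+\xi,\R^n-U)\le(|\xi+r\nu|-r)^+
\le\langle\xi,\nu\rangle^++\frac{|\xi|^2}{2r}.
\]
The function $\rho-\varphi$ is $2C_K$-Lipschitz and vanishes outside $U$.
Together with Taylor's formula for $\varphi$, this gives
\begin{equation}\label{eq:bdry}
\rho(y+\xi)\le\varphi(y)+\langle D\varphi(y),\xi\rangle
+2C_K\langle\xi,\nu\rangle^++C_1|\xi|^2
\end{equation}
for $|\xi|\le2\operatorname{diam}U$, with $C_1=C_1(K,U,\varphi)$.

First take $\xi=te$ with $0<t<\ell$. The left side of \eqref{eq:bdry} is at
least $\rho(x)-(\ell-t)\gamma(e)=\varphi(y)+t\gamma(e)$. Letting $t\to0$, we
find $\gamma(e)\le\theta\gamma(e)+2C_K\langle e,\nu\rangle^+$, where
$\theta:=\max_{\partial U}\gamma^\circ(D\varphi)<1$. Therefore
\[
\langle e,\nu\rangle\ge\kappa:=\frac{(1-\theta)c_K}{2C_K}.
\]

Now let $|h|\le\kappa\,d(x)$, and write $h=\xi+te$ with $\xi\perp\nu$. Then
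$|t|\le|h|/\kappa\le\ell$ and $|\xi|\le2|h|/\kappa\le2d(x)$. Since
$x\pm h=(y\pm\xi)+(\ell\pm t)e$, inequality \eqref{eq:bdry} yields
\[
\rho(x\pm h)\le\rho(y\pm\xi)+(\ell\pm t)\gamma(e)
\le\rho(x)\pm\big(\langle D\varphi(y),\xi\rangle+t\gamma(e)\big)+C_1|\xi|^2.
\]
Adding the two inequalities gives $\delta\rho(x,h)\le8C_1\kappa^{-2}|h|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

Put $U_\tau:=\{x\in U:d(x)>\tau\}$, and fix
$\tau:=\frac14\min\{1,d(V,\partial U)\}$, so that
$\overline V\subset U_{3\tau}$. The constants $C,A,t_0$ below depend only on
the quantities allowed for $C_V$.

\medskip\noindent PART I: \emph{We have $0\le Iu\le A$ in $U_\tau$.}\medskip

By \eqref{eq:obs}, we only need to consider a test function $\phi$ touching $u$
from below at a point $x\in U_\tau$ where $u(x)=\rho(x)$. Then $\phi$ also
touches $\rho$ from below. By Lemma \ref{lem:semi} and the boundedness of
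$\rho$,
\[
\delta\phi(x,h)\le\delta\rho(x,h)\le C\min\{|h|^2,1\}
\qquad\text{for all }h\in\R^n.
\]
Consequently
\[
I\phi(x)\le M^+\phi(x)
\le C\Lambda(1-s)\int_{\R^n}\frac{\min\{|h|^2,1\}}{|h|^{n+2s}}\,dh
=\frac{C\Lambda|\mathbb S^{n-1}|}{2s}
\le\frac{C\Lambda|\mathbb S^{n-1}|}{2s_0}=:A.
\]

\medskip\noindent PART II: \emph{The gradient is H\"older continuous.}\medskip

At this point one could quote \cite[Theorem 4.1]{K}. But $u$ is globally
Lipschitz, so a single application of (B) is enough.

Fix a unit vector $e$. For $0<t\le\tau$ let $q_t:=(u(\cdot+te)-u)/t$. Then
$|q_t|\le C_K$ in $\R^n$. By Part I, translation invariance and (A),
\[
M^+q_t\ge-A/t,\qquad M^-q_t\le A/t\qquad\text{in }U_{2\tau}.
\]
We apply (B) at the scale $r:=t^{1/(2s_0)}$, for which $r^{2s}\le t$. Since
$2s_0>1$, there is $t_0\in(0,\tau]$ such that $2t<r\le\tau$ whenever
$t\le t_0$. With $\alpha:=\beta\big(1-\frac1{2s_0}\big)$ we obtain
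\begin{equation}\label{eq:q}
|q_t(x')-q_t(x)|\le C(t/r)^\beta(C_K+A)\le Ct^\alpha
\qquad\text{for }x\in U_{3\tau},\ |x'-x|\le t\le t_0.
\end{equation}
Now $q_t(x)$ is the average of $q_{t/2}(x)$ and $q_{t/2}(x+\frac t2e)$, so
\eqref{eq:q} gives $|q_t-q_{t/2}|\le Ct^\alpha$ in $U_{3\tau}$. Hence
$q_{2^{-k}t}$ converges uniformly in $U_{3\tau}$, and its limit must be the
distributional derivative $D_eu$. Thus $u\in C^1(U_{3\tau})$, and
$|D_eu-q_t|\le Ct^\alpha$ there. Using \eqref{eq:q} once more, with
$t=|x-x'|$, we get
\[
|D_eu(x)-D_eu(x')|\le C|x-x'|^\alpha
\qquad\text{for }x,x'\in U_{3\tau},\ |x-x'|\le t_0.
\]
For $|x-x'|>t_0$ the same bound follows from $|Du|\le C_K$. This proves
\eqref{eq:est}, and with it Theorems \ref{thm:reg} and \ref{thm:main}.\qed

\appendix

\section{Failure of Regularity for $s_0\le\frac12$}\label{app}

For $s\le\frac12$, bounded Lipschitz exterior data can contribute an
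arbitrarily large amount to $Iu$. This can push the solution onto a singular
point of the obstacle.

Take $n\ge2$, $U=B_1$, $K=\overline B_1$, and
$Iu(x)=(1-s)\int\delta u(x,h)|h|^{-n-2s}dh$. Then $H(p)=|p|-1$ and
$\lambda=\Lambda=1$. Call $\varphi$ \emph{admissible} if it is bounded, smooth,
and convex in $B_2$, with $|D\varphi|\le\frac12$ in $\R^n$ and $I\varphi\ge0$
in $U$. Such data satisfy every hypothesis of \cite[Theorem 1]{S1}, with
$v=\varphi$ and any $s_0\in(0,s)$.

\begin{prop}\label{prop}
\textup{(a)} If $0<s<\frac12$, there is an admissible $\varphi$ for which
\eqref{eq:main} has no viscosity solution in $C^1(U)$.

\textup{(b)} For every $\alpha\in(0,1)$ there is $s_1\in(\frac12,1)$ such that,
for each $s\in[\frac12,s_1]$, there is an admissible $\varphi$ for which
\eqref{eq:main} has no viscosity solution in $C^{1,\alpha}_{\mathrm{loc}}(U)$.
\end{prop}

Part (b) with $s=s_1$ shows that, if $s_0\le\frac12$, no exponent depending
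only on $n,\lambda,\Lambda,s_0$ can work.

\begin{proof}
\emph{A singular obstacle.} In case (a) put $b=1$ and $\varphi_0=0$. In case
(b) choose an even integer $m\ge4$ with $b:=\frac m{m-1}<1+\alpha$. Put
$\varphi_0(y)=\epsilon\chi(y)|y-e_n|^m$, where $0\le\chi\in C_c^\infty(B_3)$
equals $1$ on $B_2$, and $0<\epsilon\le2^{-m-1}$ is so small that
$|D\varphi_0|\le\frac12$.

Let $\rho_0\ge0$ be the upper obstacle for $\varphi_0$. Then $\rho_0(0)=1$. We
claim that, for some $N\ge2$,
\begin{gather}
\rho_0(x)\ge f(x):=1-x_n-N|x|^b\qquad\text{for }x\in\R^n,\label{eq:low}\\
\delta\rho_0(0,te_1)\le-t^b+t^2\qquad\text{for }0<t<1.\label{eq:up}
\end{gather}
In case (a) both are clear, since $\rho_0=(1-|x|)^+$. In case (b) we use
\[
1-\langle x,y\rangle\le|x-y|\le1-\langle x,y\rangle+\tfrac12|x|^2
\qquad\text{for }|y|=1.
\]
By the first inequality,
$|x-y|+\varphi_0(y)\ge1-x_n-|x||y-e_n|+\epsilon|y-e_n|^m$. Young's inequality
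now gives \eqref{eq:low} in $U$, while outside $U$ we have $f\le0$. In the
second inequality take $x=\pm te_1$ and
$y=\pm\sigma e_1+\sqrt{1-\sigma^2}\,e_n$, with $\sigma=t^{b-1}$. Since
$|y-e_n|\le2\sigma$ and $\sigma^m=t^b$, we get
$\rho_0(\pm te_1)\le1-\frac12t^b+\frac12t^2$. This proves \eqref{eq:up}.

\emph{A lower barrier.} Let $w(x):=\max\{0,\sup_z[f(x+z)-|z|]\}$. This function
is $1$-Lipschitz, and \eqref{eq:low} gives $0\le w\le\rho_0$ and $w(0)=1$. For
$1\le b\le2$ we have
\[
\tfrac12\big(|x+h|^b+|x-h|^b\big)\le(|x|^2+|h|^2)^{b/2}\le|x|^b+|h|^b.
\]
So $\delta f(x,h)\ge-2N|h|^b$, and this bound is preserved by suprema. As $w$
is bounded, $\delta w(x,h)\ge-C\min\{|h|^b,1\}$.

For $0<\mu<1$ let $w_\mu:=(1-\mu)(w*\zeta_\mu-\mu)$, where $\zeta_\mu$ is a
standard mollifier supported in $B_\mu$. Then $w_\mu\le w$ and $|Dw_\mu|<1$,
and $\delta w_\mu$ has the same lower bound as $\delta w$. Hence, if $2s<b$,
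\[
Iw_\mu\ge-C_*,\qquad I\varphi_0\ge-C_*\qquad\text{in }\R^n,
\]
with $C_*$ independent of $\mu$. In case (a) the exponent $s$ is fixed. In case
(b) we can take one $C_*$ for all $s\in[\frac12,\frac{1+b}4]$.

\emph{A large tail.} For $R>8$ choose a bounded smooth $\psi\ge0$ that vanishes
on $B_3$, with $|D\psi|\le\frac12$, and with $\psi(y)\ge|y|/4$ for
$8\le|y|\le R$. If $x\in U$ and
$s\le\min\{\frac34,\frac12+\frac1{\log R}\}$, then
\[
I\psi(x)=2(1-s)\int_{\R^n}\frac{\psi(y)\,dy}{|y-x|^{n+2s}}
\ge c_n\int_8^Rr^{-2s}\,dr\ge c_n'\log\frac R8 .
\]
Fix $R$ so that the right side exceeds $C_*$. In case (b) put
$s_1:=\min\{\frac{1+b}4,\frac12+\frac1{\log R}\}$. Then
$\varphi:=\varphi_0+\psi$ is admissible.

\emph{Conclusion.} Let $u\in C^1(U)$ be any viscosity solution of
\eqref{eq:main} with this $\varphi$. The test function $\phi:=w_\mu+\psi$
satisfies $\phi\le\varphi$ outside $U$, while $I\phi>0$ and $|D\phi|<1$ in $U$.
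So $u-\phi$ cannot have a global minimum at a point of $U$, and therefore
$u\ge\phi$. Letting $\mu\to0$ gives $u(0)\ge1$.

On the other hand, $|Du|\le1$ wherever a test function touches $u$ from above,
and such points are dense in $U$. Since $u=\varphi_0$ on $\partial U$, it
follows that $u\le\rho_0$ in $U$. Thus $u(0)=\rho_0(0)$, and \eqref{eq:up}
gives
\[
\delta u(0,te_1)\le-t^b+t^2\qquad\text{for }0<t<1.
\]
In case (a) this contradicts $\delta u(0,te_1)=o(t)$. In case (b) it rules out
$\delta u(0,te_1)=O(t^{1+\alpha})$, so $u$ is not $C^{1,\alpha}$ near $0$.
\end{proof}

\end{document}
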